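\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\Q}{\mathrm Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}_N(\R)}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Landau equation: density bounds with the exact exponent]{The Landau equation for Maxwellian molecules: transition density bounds with the exact exponent}
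\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the transition density of the spatially homogeneous Landau equation for Maxwellian molecules from above and below, for all times, all velocities and all initial laws of finite energy. After normalization, the constants depend on the dimension only. The exponent is the action of a control problem, with constant one. The two bounds differ by a power of this action and by an explicit factor due to the anisotropy of the initial law, which we show cannot be removed. As consequences, we obtain the optimal Gaussian lower bound for solutions and the exact evolution of their tail temperature.
\end{abstract}

\maketitle

\section{Statement of the problem and existing results}

The spatially homogeneous Landau equation describes the relaxation of the velocity distribution $f_t$ of a gas under grazing collisions. For Maxwellian molecules in dimension $N\ge2$, it is
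\begin{equation}\label{landau}
\partial_tf_t(v)=\frac12\nabla\cdot\int_{\R^N}a(v-v_*)\bigl(f_t(v_*)\nabla f_t(v)-f_t(v)\nabla f_t(v_*)\bigr)dv_*,
\end{equation}
with $a(v)=|v|^2\Id-v\otimes v$. The factor $1/2$ fixes the unit of time. Since $a$ is quadratic, the coefficients involve only the moments of $f_t$ up to order two, and these can be computed in advance (Villani \cite{Vi}). Thus \eqref{landau} is the forward equation of a time-inhomogeneous diffusion, the Landau process. We study its transition density $f_x(t,v)$. Aronson's estimates \cite{Ar} do not apply to it. The diffusion matrix grows quadratically in the tangential directions, and it degenerates at time $0$ when the initial law is carried by a line.

Villani \cite{Vi} proved that solutions satisfy $f_t(v)\ge C_t\exp(-\delta_t|v|^2/2)$ for some $C_t,\delta_t>0$. Quantitative versions under further hypotheses are due to Desvillettes and Villani \cite{DV}; see also Carrillo \emph{et al.} \cite{CFGJW}. Gu\'erin, M\'el\'eard and Nualart \cite{GMN} estimated the transition density by Malliavin calculus. The most precise results that we know are those of Delarue, Menozzi and Nualart \cite{DMN}. They observed that the Landau process is Gaussian conditionally on a Brownian motion on $\SO$, and derived two estimates of the form
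\begin{equation}\label{aronson}
C^{-1}V^{-1}e^{-CI}\le f_x(t,v)\le CV^{-1}e^{-I/C}.
\end{equation}
The first, their Theorem 2.8, concerns initial laws not carried by a line; there $I$ is the sum of a radial and a tangential cost. The second, their Theorem 2.12, concerns laws carried by a bounded segment, in small time. (Our numbering and comparisons refer to the arXiv version of \cite{DMN}, and may not apply to the journal text.)

These estimates leave several gaps. They do not cover the passage from one case to the other, nor large initial velocities in the degenerate case. The first one needs a correction for large $t$ or large $|x|$, see Remark \ref{damping}. Above all, they determine the exponent only up to a multiplicative constant, so that the two sides of \eqref{aronson} differ by a factor exponential in $I$.

Our main result, Theorem \ref{main}, closes these gaps. It is a single estimate for all $t,x,v$ and all initial laws, and its exponent is exactly the action $\A$ of the associated control problem. One might hope for $f_x(t,v)$ to equal $V^{-1}e^{-\A}$ up to powers of $1+\A$. We prove this for bounded velocities and for isotropic initial covariance. We also show that it is false at large velocities for every anisotropic covariance, and we find the order of the missing factor. Away from the initial time, Theorem \ref{positive} gives a fully explicit estimate. It yields the optimal $\delta_t$ in Villani's bound.

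The conditional Gaussian structure is taken from \cite{DMN}. Related Gaussian mixtures are used in \cite[Appendix B]{CHL} and \cite[Section 4]{JQHL}. Our upper bound follows the weighted $L^2$ method of Aronson, Davies and Grigor'yan \cite{Ar,Da,Gr}. Bounds with a sharp exponent are classical under curvature assumptions \cite{CY,LY} or uniform ellipticity \cite{NS}. Neither holds uniformly here: near the degenerate axis the geometry is of Grushin type, for which see \cite{RS} and, for precise asymptotics of the model operator, \cite{CLTY}. Our lower bound starts from the classical combination of a Cameron--Martin shift with Jensen's inequality on a symmetric event. The main point is to build an event, invariant under conjugation of the rotations, on which the conditional covariance is stable to first order even in the degenerate case.

Section \ref{se:main} states the results. Section \ref{se:prelim} collects the properties of the density and of the underlying geometry. Section \ref{se:positive} treats times bounded away from zero, and Section \ref{se:all} proves the main theorem.

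\section{Strategy and main results}\label{se:main}

\subsection{Representation of the Landau process}
Let the initial law $\mu$ have a finite second moment and not be a Dirac mass. After a translation, a dilation and a rotation, $\mu$ is centered with covariance
\[
\Sigma_0=\diag(\lambda_1,\dots,\lambda_N),\qquad\lambda_1\ge\dots\ge\lambda_N\ge0,\qquad\textstyle\sum_i\lambda_i=1 .
\]
We keep this normalization throughout and put
\[
\kappa=\frac{N-1}2,\qquad\varepsilon=1-\lambda_1,\qquad\alpha=(\lambda_1-\lambda_N)^{1/2}.
\]
So $\varepsilon=0$ when $\mu$ is carried by a line, and $\alpha=0$ when $\Sigma_0$ is isotropic. Define
\[
\Lambda_t=\diag(\Lambda^1_t,\dots,\Lambda_t^N)=\Bigl(1-\frac1N\Bigr)\Id+e^{-2Nt}\Bigl(\frac1N\Id-\Sigma_0\Bigr),\qquad\bar a(t,v)=\Lambda_t+a(v).
\]
Let $B$ be an antisymmetric matrix process whose entries $B^{ij}$, $i<j$, are independent standard Brownian motions. Let $W$ be an independent Brownian motion in $\R^N$. Consider
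\[
dX_t=dB_t\,X_t-(N-1)X_t\,dt+\Lambda_t^{1/2}dW_t .
\]
Its generator is $\frac12\mathrm{Tr}(\bar a\nabla^2)-(N-1)v\cdot\nabla$. If $X_0$ has law $\mu$, then $X_t$ is centered and $\E[X_t\otimes X_t]=\Id-\Lambda_t$, since by It\^o's formula both sides solve the same linear equation. Hence $\bar a(t,\cdot)$ is the convolution of $a$ with the law of $X_t$, and this law solves \eqref{landau}. This is the Landau process of \cite{DMN}. We write $f_x(t,\cdot)$ for the density of $X_t$ when $X_0=x$, so that $f_t=\int f_x(t,\cdot)\mu(dx)$.

The Brownian motion on $\SO$ solves $dR_t=dB_tR_t-\kappa R_tdt$ with $R_0=\Id$. In Stratonovich form this is $dR_t=\circ\,dB_tR_t$. By It\^o's formula,
\begin{equation}\label{rep}
X_t=e^{-\kappa t}R_t\Bigl(x+\int_0^te^{\kappa s}R_s^\top\Lambda_s^{1/2}dW_s\Bigr).
\end{equation}

\begin{rmk}\label{damping}
In \cite[Lemma 2.2]{DMN}, the solution of $dZ_t=dB_tZ_t-(N-1)Z_tdt$ is treated as a rotation. Since $dB_t\,dB_t=-(N-1)\Id\,dt$, only half of this drift is the It\^o correction, and in fact $Z_t=e^{-\kappa t}R_t$. The factor matters for large $t$ or large $|x|$. For example, the bound $f_x(t,v)\le Ct^{-N/2}$ contained in \cite[Theorem 2.8]{DMN} fails for large $t$, because $\E|X_t|^2$ stays bounded. We use no estimate from \cite{DMN}.
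\end{rmk}

\subsection{Estimates for all times}
For $z=(z_1,z')\in\R\times\R^{N-1}$, let $\jp z=(1+|z|^2)^{1/2}$, let $\hat z=z/|z|$ (any unit vector if $z=0$), and let $h(z)=|z'|/\jp z$. Given $t>0$ and $x,v\in\R^N$, put
\[
\tau=1\wedge t,\qquad\eta=\varepsilon+\tau,\qquad x_t=e^{-\kappa t}x,\qquad\Delta=\bigl||v|-|x_t|\bigr| .
\]
The \emph{volume} is
\[
V(t,v)=\tau^{N/2}\jp v^{N-1}\bigl(\eta+h(v)^2\bigr)^{1/2}.
\]
The \emph{action} is the following infimum over absolutely continuous paths from $x$ to $v$:
\begin{equation}\label{action}
\A=\A(t,x,v)=\inf_\gamma\frac12\int_0^t\bar a(s,\gamma_s)^{-1}(\dot\gamma_s+\kappa\gamma_s)\cdot(\dot\gamma_s+\kappa\gamma_s)\,ds .
\end{equation}

\begin{thm}\label{main}
There is $C=C(N)$ such that, for every $\mu$, all $t>0$ and all $x,v\in\R^N$,
\[
\frac{\exp(-C\alpha e^{-\kappa t}\Delta)}{C(1+\A)^C}\;\frac{e^{-\A}}{V(t,v)}\le f_x(t,v)\le C(1+\A)^C\,\frac{e^{-\A}}{V(t,v)} .
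\]
\end{thm}

We shall see that $\Delta^2\le C\A$. So in all regimes $\log(Vf_x)=-\A+O(1+\sqrt\A)$, and the error is logarithmic in $\A$ whenever $\alpha e^{-\kappa t}\Delta$ is bounded. The factor involving $\alpha$ has the right order at every time and for every initial law:

\begin{prop}\label{optimal}
Let $x=0$ and $v=re_N$ with $r\ge0$. There is $C=C(N)$ such that, for every $\mu$ and all $t>0$,
\[
f_0(t,v)\le C(1+\A)^C\exp\bigl(-\alpha e^{-\kappa t}\Delta/C\bigr)\frac{e^{-\A}}{V(t,v)} .
\]
\end{prop}

Here $f_0(t,v)$ is the transition density from $x=0$. The power of $1+\A$ in the upper bound is also needed. Indeed, if $\alpha=0$ and $x=0$, then $X_t$ is Gaussian and $Ve^\A f_0(t,v)$ is of order $\jp v^{N-1}$.

The size of the action is explicit. Let
\[
\Phi(z)=\frac{z'}{\jp z},\qquad\Psi(z)=\Bigl(\jp z,\frac{z_1}{\jp z}\Bigr).
\]

\begin{prop}\label{explicit}
With $q=|\Psi(v)-\Psi(x_t)|$, let
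\[
I=\frac1\tau\Bigl(|\Phi(v)-\Phi(x_t)|^2+\frac{q^2}{\eta+h(v)^2+h(x_t)^2+1\wedge q}\Bigr).
\]
Then $C^{-1}(1+I)\le1+\A\le C(1+I)$ with $C=C(N)$. Consequently \eqref{aronson} holds with this $I$ and $V=V(t,v)$, for every $\mu$ and all $t,x,v$, with $C=C(N)$.
\end{prop}

If $\varepsilon$ is bounded below, $\tau I$ is comparable to $\Delta^2+(1\wedge|v|\wedge|x_t|)^2|\hat v-\hat x|^2$. These are the radial and tangential costs of \cite[Theorem 2.8]{DMN}, with $x_t$ in place of $x$ and $\tau$ in place of $t$. If $\varepsilon=0$, $t\le1$ and $x$ lies in a bounded part of $\R e_1$, then $1+I$ is comparable to $1+(|v_1-x_1|+|v-x|^2)/t$. This gives back \cite[Theorem 2.12]{DMN}.

\subsection{Estimates away from the initial time}
Set
\[
\sigma_t^2=\int_0^te^{-2\kappa(t-s)}\Lambda^N_sds=\frac{1-e^{-(N-1)t}}N+\Bigl(\frac1N-\lambda_N\Bigr)\frac{e^{-(N-1)t}-e^{-2Nt}}{N+1}.
\]

\begin{thm}\label{positive}
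For $t_0>0$ there is $C=C(N,t_0)$ such that, for every $\mu$, all $t\ge t_0$ and all $x,v$,
\[
C^{-1}e^{-C\alpha e^{-\kappa t}\Delta}\le\bigl(1+|x_t||v|\bigr)^{\kappa}\exp\Bigl(\frac{\Delta^2}{2\sigma_t^2}\Bigr)f_x(t,v)\le Ce^{-\alpha e^{-\kappa t}\Delta/C}.
\]
\end{thm}

When $\alpha=0$, or more generally when $\alpha\Delta\le e^{\kappa t}$, the two bounds agree up to a constant factor.

Define the tail temperature of a law $\nu$ as $\Theta(\nu)=\inf\{\vartheta>0:\int e^{|z|^2/2\vartheta}\nu(dz)<\infty\}$, with values in $[0,\infty]$.

\begin{cor}\label{tails}
\emph{(i)} There is $C=C(N,t_0)$ such that, for every $\mu$, all $t\ge t_0$ and all $v$,
\[
f_t(v)\ge C^{-1}\exp\Bigl(-\frac{|v|^2}{2\sigma_t^2}-Ce^{-\kappa t}|v|\Bigr).
\]
If $\mu$ is carried by $\{|x|\le K\}$, then also $f_t(v)\le C\exp(-|v|^2/2\sigma_t^2+CKe^{-\kappa t}|v|)$.

\emph{(ii)} For every $\mu$ and $t>0$, we have $\Theta(f_t)=\sigma_t^2+e^{-(N-1)t}\Theta(\mu)$.
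\end{cor}

Thus Villani's lower bound holds for every $\delta_t>\sigma_t^{-2}$, and for compactly supported $\mu$ it fails for every $\delta_t<\sigma_t^{-2}$. By (ii), the tail temperature stays at most equal to its equilibrium value $1/N$ for all times if and only if $\Theta(\mu)\le(1+\lambda_N)/(N+1)$.

\begin{rmk}
We do not determine the best power of $1+\A$ in Theorem \ref{main}, nor the best constant in front of $\alpha e^{-\kappa t}\Delta$. We also do not prove the bound of Proposition \ref{optimal} for arbitrary $x$ and $v$.
\end{rmk}

In the proofs, $c$ and $C$ are positive constants that may change from line to line. They depend only on $N$, and in Section \ref{se:positive} also on $t_0$. The symbol $\asymp$ means comparability up to such constants. Matrices carry the Frobenius norm $\|\cdot\|$. For antisymmetric matrices we also use $\Omega:\Omega'=\sum_{i<j}\Omega_{ij}\Omega'_{ij}$ and $|\Omega|^2=\Omega:\Omega$.

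\section{The conditional density and the action: derivation and properties}\label{se:prelim}

\subsection{Removing the drift}
Fix $t$ and $x$. For $s\ge0$, let
\[
Y_s=e^{-\kappa(t-s)}X_s,\qquad A_s=e^{-2\kappa(t-s)}\Lambda_s,\qquad b_s(z)=A_s+a(z).
\]
Then $Y_0=x_t$ and $Y_t=X_t$. The generator of $Y$ is $\frac12\nabla\cdot(b_s\nabla)$, in which $\nabla\cdot(a\nabla)$ is the spherical Laplacian. For a path $\rho$ in $\SO$, put
\[
G_s(\rho)=\int_0^s\rho_r^\top A_r\rho_r\,dr .
\]
By \eqref{rep}, $Y_s=R_s(x_t+\Gamma)$, where $\Gamma$ is, given $B$, centered Gaussian with covariance $G_s(R)$. In particular
\begin{equation}\label{mixture}
f_x(t,v)=\E\Bigl[\frac{\exp(-\frac12G^{-1}\xi\cdot\xi)}{(2\pi)^{N/2}(\det G)^{1/2}}\Bigr],\qquad G=G_t(R),\quad\xi=R_t^\top v-x_t .
\end{equation}

We have $\Lambda^i_s\in[1/2,1]$ for $i\ge2$, and $\Lambda^1_s\asymp\varepsilon+1\wedge s$. So the density $u(s,\cdot)$ of $Y_s$ is a mixture of Gaussian densities with bounded means and with covariances bounded above and below, locally uniformly in $s>0$. It is therefore positive, belongs to the Schwartz class, and is a classical solution of
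\[
\partial_su=\tfrac12\nabla\cdot(b_s\nabla u),\qquad u(t,\cdot)=f_x(t,\cdot).
\]
Each $\Lambda^i$ is either concave and nondecreasing (if $\lambda_i\ge1/N$), or Lipschitz with values in $[1/2,1]$. Hence
\begin{equation}\label{timereg}
b_{s'}\ge\Bigl(1\wedge\frac{s'}s\Bigr)e^{-C|s-s'|}\,b_s,\qquad s,s'>0 .
\end{equation}

The same change of variables in \eqref{action} shows that $\A$ is the infimum of $\int_0^t\mathcal L_s(\gamma)ds$ over paths from $x_t$ to $v$, where
\[
\mathcal L_s(\gamma)=\tfrac12b_s(\gamma_s)^{-1}\dot\gamma_s\cdot\dot\gamma_s .
\]
Now $2\mathcal L_s(\gamma)$ is the minimum of $|\Omega|^2+A_sp\cdot p$ over antisymmetric $\Omega$ and vectors $p$ with $\dot\gamma_s=\Omega\gamma_s+A_sp$. Let $\rho$ solve $\dot\rho_s=\Omega_s\rho_s$ with $\rho_0=\Id$. Solving the linear equation for $\gamma$ and minimizing over $(p_s)$ gives
\begin{equation}\label{control}
\A=\inf_\Omega\Bigl\{\frac12\int_0^t|\Omega_s|^2ds+\frac12G_t(\rho)^{-1}\xi\cdot\xi\Bigr\},\qquad\xi=\rho_t^\top v-x_t .
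\end{equation}
For $G=G_t(\rho)$, the matrix
\begin{equation}\label{defS}
S=\sigma_t^2\Id-G=e^{-2\kappa t}\int_0^te^{-(N+1)s}\rho_s^\top(\Sigma_0-\lambda_N\Id)\rho_s\,ds
\end{equation}
is nonnegative and commutes with $G$. Therefore
\begin{equation}\label{Ginv}
\sigma_t^{-4}S\le G^{-1}-\sigma_t^{-2}\Id\le\sigma_t^{-2}\|G^{-1}\|\,S .
\end{equation}
Since $|\xi|\ge\Delta$ and $\sigma_t^2\le\tau$, we obtain the first of the bounds
\begin{equation}\label{radial}
\A\ge\frac{\Delta^2}{2\sigma_t^2}\ge\frac{\Delta^2}2,\qquad\qquad\A\le\frac{\Delta^2}{2\sigma_t^2}+C\bigl(1+e^{-2\kappa t}\Delta^2\bigr)\quad\text{if }t\ge1 .
\end{equation}
For the second, take a constant $\Omega$ with $|\Omega|\le\pi/t$ and $\rho_t\hat x=\hat v$. Then $|\xi|=\Delta$, $G\ge c\,\Id$ and $\|S\|\le Ce^{-2\kappa t}$.

\subsection{Geometry of the diffusion matrix}
For $\eta\in(0,2]$, let $b^\eta(z)=\diag(\eta,1,\dots,1)+a(z)$. Let $d_\eta$ be the distance of the Riemannian metric $(b^\eta)^{-1}$, let $\B_\eta(z,r)$ be its balls, and put $\theta_z=(\eta+h(z)^2)^{1/2}$. All constants below are independent of $\eta$. For $\eta=\varepsilon+\tau$,
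\begin{equation}\label{compare}
b_s\le Cb^\eta\quad(0\le s\le t+\tau),\qquad b_s\ge cb^\eta\quad(t-\tfrac34\tau\le s\le t+\tau).
\end{equation}

For $|y|\le3$, the identity $a(y)\xi\cdot\xi=|y'\xi_1-y_1\xi'|^2+\sum_{2\le i<j}(y_i\xi_j-y_j\xi_i)^2$ gives
\begin{equation}\label{inner}
b^\eta(y)\xi\cdot\xi\asymp\theta_y^2\xi_1^2+|\xi'|^2 .
\end{equation}
For $|y|\ge1$, write $\xi=\xi_r\hat y+\xi_\perp$ with $\xi_\perp\perp y$. The term $a(y)\xi\cdot\xi=|y|^2|\xi_\perp|^2$ absorbs the contribution of $\xi_\perp$ to the constant part of $b^\eta$. Since $\eta\hat y_1^2+|\hat y'|^2\asymp\theta_y^2$, we get
\begin{equation}\label{outer}
b^\eta(y)\xi\cdot\xi\asymp\theta_y^2\xi_r^2+|y|^2|\xi_\perp|^2 .
\end{equation}
Differentiating $\Phi$ and $\Psi$ in these two regions, we find, for each component,
\begin{equation}\label{gradients}
b^\eta\nabla\Phi\cdot\nabla\Phi\,(y)\le C,\qquad b^\eta\nabla\Psi\cdot\nabla\Psi\,(y)\le C\theta_y^2 .
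\end{equation}

Around each $z$ we use a chart $\chi_z$ defined on $\{|w_1|\le\frac12,\ |w'|\le\frac12\}$.
\begin{itemize}
\item If $|z|\le2$, let $\chi_z(w)=z+w$ and $k_z(w')=|z'+w'|$.
\item If $|z|>2$, choose a rotation $O$ with $Oe_1=\hat z$ and put $\omega=O(\sqrt{1-|w'|^2},w')$. Let $\chi_z(w)=(|z|+w_1)\omega$ and $k_z(w')=|\omega'|$.
\end{itemize}
In both cases $k_z$ is $C$-Lipschitz and $h(\chi_z(w))\asymp k_z(w')$. The Jacobian of $\chi_z$ is comparable to $\jp z^{N-1}$, and its logarithm is $C$-Lipschitz. By \eqref{inner} and \eqref{outer}, the matrix $b^\eta$ read in the chart is comparable to
\begin{equation}\label{model}
\diag\bigl(\eta+k_z(w')^2,1,\dots,1\bigr).
\end{equation}

Let $(*)_r$ denote the condition
\[
|\Phi(y)-\Phi(z)|\le r\quad\text{and}\quad|\Psi(y)-\Psi(z)|\le r(\theta_z+1\wedge r).
\]

\begin{lemma}\label{geometry}
\emph{(i)} We have $c||y|-|z||\le d_\eta(y,z)\le||y|-|z||+2\pi$. For $O\in\SO$, we have $d_\eta(z,Oz)\le C\|O-\Id\|$.

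\emph{(ii)} The inequality $d_\eta(y,z)\le r$ implies $(*)_{Cr}$, and $(*)_r$ implies $d_\eta(y,z)\le Cr$.

\emph{(iii)} Let $r\le K\sqrt\eta$, and let the constants depend on $K$. Then $|\B_\eta(z,r)|\asymp r^N\jp z^{N-1}\theta_z$. If also $r\le c$, the ball lies between the images under $\chi_z$ of two boxes $\{|w_1|\le r'\theta_z,\ |w'|\le r'\}$ with $r'\asymp r$.

\emph{(iv)} We have $\jp y^{N-1}\theta_y\le C(1+d_\eta(y,z)^2/\eta)^{N/2}\jp z^{N-1}\theta_z$.
\end{lemma}

\begin{proof}
(i) The lower bound holds because $b^\eta(y)\hat y\cdot\hat y\le2$. Since $b^\eta\ge a$, an arc of great circle on a sphere centered at $0$ has length at most its angle. Since $b^\eta\ge e_2\otimes e_2$, a segment parallel to $e_2$ has at most its Euclidean length. To join $z$ to $y$, rotate onto $\R_+e_2$, move along this half-line, and rotate again.

(ii) Along a curve from $z$ of length at most $2r$, \eqref{gradients} shows that $\Phi$ moves by at most $Cr$. So $\theta\le\theta_z+C(1\wedge r)$ on the curve, and a second use of \eqref{gradients} gives $(*)_{Cr}$.

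Conversely, assume $(*)_r$. If $r\ge c$, use (i) and $||y|-|z||\le1+|\Psi(y)-\Psi(z)|$. If $r\le c$, then
\begin{equation}\label{inchart}
y=\chi_z(w)\quad\text{with}\quad|w_1|\le Cr(\theta_z+r),\quad|w'|\le Cr .
\end{equation}
For $|z|\le2$, this follows from $y_1=\Psi_1(y)\Psi_2(y)$ and $y'=\Psi_1(y)\Phi(y)$. For $|z|>2$, it follows because $|y|=(\Psi_1(y)^2-1)^{1/2}$ and $\hat y$ is the direction of $(\Psi_2(y),\Phi(y))$, a vector of length at least $1/2$.

Choose $\bar w'$ with $|\bar w'|\le Cr$ and $k_z(\bar w')\ge k_z(0)\vee r$. (Take $\bar w'=0$ if $k_z(0)\ge r$.) By \eqref{model}, each segment of the broken line
\[
0\to(0,\bar w')\to(w_1,\bar w')\to w
\]
has length at most $Cr$.

(iii) For $r\le c$, the outer box comes from (ii) and \eqref{inchart}. The inner box comes from \eqref{model}, moving first in $w_1$ and then in $w'$. The volume follows. If $r\ge c$, then $\theta_z\asymp1\asymp r$. The ball then contains $\B_\eta(z,c)$ and lies in the shell $\{||y|-|z||\le C\}$.

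(iv) By (i) and (ii), $\jp y\le\jp z+Cd_\eta(y,z)$ and $\theta_y\le\theta_z+Cd_\eta(y,z)$.
\end{proof}

From now on $\eta=\varepsilon+\tau$. We claim that
\begin{equation}\label{Ad}
1+\A\asymp1+d_\eta(x_t,v)^2/\tau .
\end{equation}
For the upper bound on $\A$, wait at $x_t$ until time $t-\tau/2$, then follow a geodesic at constant speed, and use \eqref{compare}. The lower bound follows from \eqref{compare} if $t\le1$, and from \eqref{radial} and Lemma \ref{geometry}(i) if $t\ge1$. With Lemma \ref{geometry}(iv), this gives
\begin{equation}\label{Vratio}
\bigl(V(t,v)/V(t,x_t)\bigr)^{\pm1}\le C(1+\A)^{N/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{explicit}]
Take $y=v$ and $z=x_t$. By \eqref{Ad} and Lemma \ref{geometry}(ii), it suffices to compare $(*)_r$ with the condition $\tau I\le r^2$.

If $\tau I\le r^2$, then $h(y)\le h(z)+1\wedge r$, so $q\le Cr(\theta_z+1\wedge r+\sqrt{1\wedge q})$. An inequality $q\le Cr\sqrt{1\wedge q}$ forces $q\le Cr(1\wedge r)$. Hence $(*)_{Cr}$ holds. Conversely, $(*)_r$ gives $q\le2r\theta_z$ or $q\le2r(1\wedge r)$, and in both cases $\tau I\le Cr^2$.

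The last assertion of the proposition follows from Theorem \ref{main} and \eqref{radial}.
\end{proof}

\subsection{A Harnack inequality}
We use the following theorem of Moser and Aronson--Serrin \cite{Mo,AS}. Let $\tilde u\ge0$ solve $\partial_s\tilde u=\nabla\cdot(m\nabla\tilde u)+m_0\cdot\nabla\tilde u$ on $(-1,1]\times\{|w|<2\}$, where $K^{-1}\Id\le m\le K\,\Id$ and $|m_0|\le K$. Then $\tilde u(0,w)\le C(N,K)\,\tilde u(1,0)$ for $|w|\le1$.

\begin{lemma}\label{harnack}
For $t-\tau/2\le s_1<s_2\le t+\tau$ and $y,z\in\R^N$,
\[
u(s_1,y)\le u(s_2,z)\exp\Bigl(C+C\frac{d_\eta(y,z)^2}{s_2-s_1}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\ell\le c\tau$ and $t-\tau/2\le s\le t+\tau-\ell$. Write the equation for $u$ in the chart $\chi_z$. Rescale $w_1$ by $\sqrt\ell\,\theta_z$, $w'$ by $\sqrt\ell$ and time by $\ell$. Since $\ell\le\eta$, we have $\eta+k_z(w')^2\asymp\theta_z^2$ for $|w'|\le2\sqrt\ell$. By \eqref{compare} and \eqref{model}, the rescaled equation is uniformly parabolic. The Jacobian contributes a bounded first order term.

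The quoted theorem and Lemma \ref{geometry}(iii) give $u(s,y)\le Cu(s+\ell,z)$ whenever $d_\eta(y,z)\le c\sqrt\ell$. For general $y$ and $z$, iterate this along a geodesic, with a number of steps of order $1+d_\eta(y,z)^2/(s_2-s_1)$.
\end{proof}

\subsection{Brownian motion on the sphere and on the group}
Let $\mathbb M$ be $\Sph$ or $\SO$, with the distance of the ambient Euclidean space, and let $m_0$ be its dimension. Its heat kernel with respect to the uniform probability satisfies \cite{LY}
\begin{equation}\label{heat}
c(1\wedge s)^{-m_0/2}e^{-C|y-z|^2/s}\le\mathfrak p_s(y,z)\le C(1\wedge s)^{-m_0/2}.
\end{equation}
We also use Bernstein's inequality. For a continuous martingale $M$ started at $0$, it states that $\P(\sup_{s\le T}|M_s|\ge r,\ \langle M\rangle_T\le\ell)\le2e^{-r^2/2\ell}$.

\begin{lemma}\label{tube}
Let $o\in\mathbb M$, and let $\ell_1,\dots,\ell_m\in(0,1]$ satisfy $\ell_{j+1}\ge\ell_j/2$. Consider consecutive time intervals of these lengths, and a Brownian motion on $\mathbb M$ started within $K\sqrt{\ell_1}$ of $o$. With probability at least $C^{-m}$, it stays within $C\sqrt{\ell_j}$ of $o$ during the $j$th interval, for every $j$. Here $C=C(N,K)$.
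\end{lemma}

\begin{proof}
Start the $j$th interval within $(K+2)\sqrt{\ell_j}$ of $o$. By \eqref{heat}, the process ends it within $\sqrt{\ell_j}$ of $o$ with probability at least $c$. Its coordinates are semimartingales with bounded coefficients. So for large $C$, Bernstein's inequality shows that it moves by more than $C\sqrt{\ell_j}$ with probability at most $c/2$. Conclude by the Markov property.
\end{proof}

\begin{lemma}\label{smallball}
Let $(\omega_s)$ be a Brownian motion on $\Sph$ with any starting point. For $T\le1$ and $L\ge0$,
\[
\E\exp\Bigl(-L^2\int_0^T(\omega_s\cdot e_1)^2ds\Bigr)\le Ce^{-LT/4}.
\]
\end{lemma}

\begin{proof}
We may assume $L\ge N+1/T$. For $y_s=\omega_s\cdot e_1$, we have $d(y_s^2)=(1-Ny_s^2)ds+2dM_s$ with $d\langle M\rangle_s\le y_s^2ds$. Let $L_s=L(1-s/T)$. It\^o's formula for $L_sy_s^2$ gives
\[
-\int_0^TL_sdM_s-\frac12\int_0^TL_s^2d\langle M\rangle_s\ge\frac{LT}4-\frac{L(N+1/T)+L^2}2\int_0^Ty_s^2ds .
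\]
The exponential of the left side has mean one.
\end{proof}

For a unit vector $\omega$, both $(R_s\omega)_{s\le t}$ and $(R_{t-s}R_t^\top\omega)_{s\le t}$ are Brownian motions on $\Sph$ started at $\omega$. This holds because the increments $R_{s'}R_s^\top$ are independent and stationary, with a law invariant under transposition.

\section{Proof of the density estimates away from the initial time}\label{se:positive}

\subsection{A Feynman--Kac kernel on the sphere}
Let $t\ge t_0$ and $U(\omega)=(\Sigma_0-\lambda_N\Id)\omega\cdot\omega$. On $\Sph$,
\[
\alpha^2(\omega\cdot e_1)^2\le U(\omega)\le\alpha^2|\omega-e_N|^2 .
\]
For $L\ge0$, define in terms of the spherical Brownian bridge
\[
\mathcal K_L(y,z)=\mathfrak p_t(y,z)\,\E\Bigl[\exp\Bigl(-L^2\int_0^te^{-(N+1)s}U(\omega_s)ds\Bigr)\Bigm|\omega_0=y,\ \omega_t=z\Bigr].
\]

\begin{lemma}\label{FK}
For all $y,z\in\Sph$, we have $ce^{-C\alpha L}\le\mathcal K_L(y,z)\le Ce^{-c\alpha L}$.
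\end{lemma}

\begin{proof}
For the upper bound, keep only the integral over $[0,T]$, where $T=1\wedge(t_0/2)$. Then use $\mathfrak p_{t-T}\le C$ and Lemma \ref{smallball}.

For the lower bound, take an integer $n\ge3+2/t_0$ with $\alpha L\le n\le C(1+\alpha L)$. For $0\le j\le n-1$, let $s_j=\log(n/(n-j))$. The lengths $\ell_j=s_j-s_{j-1}$ increase, and $1/n\le\ell_j\le1/(n-j)$.

By \eqref{heat}, $|\omega_{s_1}-e_N|\le\sqrt{\ell_2}$ with probability at least $e^{-Cn}$. By Lemma \ref{tube}, the event
\[
\bigl\{|\omega_s-e_N|^2\le C\ell_j\ \text{ for }s\in[s_{j-1},s_j]\cap[0,t-1/n]\text{ and }2\le j\le n-1\bigr\}
\]
therefore has probability at least $e^{-Cn}$. Note that $e^{-s_{j-1}}\ell_j\le2/n$. So on this event, whatever happens after time $t-1/n$,
\[
\int_0^te^{-(N+1)s}|\omega_s-e_N|^2ds\le4s_1+C\sum_{j=2}^{n-1}e^{-2s_{j-1}}\ell_j^2+4\int_{\log n}^\infty e^{-s}ds+\frac4n\le\frac Cn .
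\]
Since $\mathfrak p_{1/n}\ge e^{-Cn}$, the Markov property at time $t-1/n$ gives $\mathcal K_L\ge e^{-Cn-C\alpha^2L^2/n}\ge e^{-Cn}$.
\end{proof}

\subsection{Proof of Theorem \ref{positive}}
In \eqref{mixture} we now have $c\,\Id\le G\le\Id$. Let $S$ be given by \eqref{defS} with $\rho=R$, and put
\[
Z=|x_t||v|\,|R_t\hat x-\hat v|^2,\qquad
\omega_*=\begin{cases}\hat x&\text{if }|x_t|\ge|v|,\\R_t^\top\hat v&\text{if }|x_t|<|v|.\end{cases}
\]
Then $|\xi|^2=\Delta^2+Z$. For a suitable sign,
\[
|\xi\pm\Delta\omega_*|^2=(|x_t|\wedge|v|)^2|R_t\hat x-\hat v|^2\le Z .
\]
Hence $\frac12\Delta^2S\omega_*\cdot\omega_*-CZ\le S\xi\cdot\xi\le2\Delta^2S\omega_*\cdot\omega_*+CZ$. With \eqref{Ginv}, this gives
\[
G^{-1}\xi\cdot\xi-\frac{\Delta^2}{\sigma_t^2}\asymp Z+S\xi\cdot\xi\asymp Z+\Delta^2e^{-2\kappa t}\int_0^te^{-(N+1)s}U(R_s\omega_*)ds .
\]
If $|x_t|\ge|v|$, then $R_s\omega_*$ is a spherical Brownian motion started at $\hat x$. So $e^{\Delta^2/2\sigma_t^2}f_x(t,v)$ is bounded above and below by constant multiples of integrals
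\[
\int_{\Sph}\mathcal K_L(\hat x,\omega)\,e^{-\beta|x_t||v||\omega-\hat v|^2}d\omega,\qquad L\asymp e^{-\kappa t}\Delta,\quad\beta\asymp1 .
\]
If $|x_t|<|v|$, then $R_s\omega_*$, run backward from time $t$, is a spherical Brownian motion started at $\hat v$. By reversibility we get the same integrals, with $\mathcal K_L(\omega,\hat v)$ and $|\omega-\hat x|$ in place of $\mathcal K_L(\hat x,\omega)$ and $|\omega-\hat v|$. We conclude by Lemma \ref{FK} and the estimate $\int_{\Sph}e^{-r|\omega-\hat v|^2}d\omega\asymp(1+r)^{-\kappa}$ for $r\ge0$.\qed

\subsection{Proof of Corollary \ref{tails}}
We have $\mu(|x|\le2)\ge3/4$. For $|x|\le2$,
\[
\Delta^2\le|v|^2+4,\qquad1+|x_t||v|\le\exp(2e^{-\kappa t}|v|).
\]
For $|x|\le K$, we have $\Delta^2\ge|v|^2-2Ke^{-\kappa t}|v|$. Integrating Theorem \ref{positive} against $\mu$ proves (i).

For (ii), fix $t$. By (i), $\Theta(f_t)\ge\sigma_t^2$. For $\vartheta>\sigma_t^2$, the concave function $r^2/2\vartheta-(r-|x_t|)^2/2\sigma_t^2$ has its maximum $|x_t|^2/2(\vartheta-\sigma_t^2)$ at $r=\vartheta|x_t|/(\vartheta-\sigma_t^2)$. So Theorem \ref{positive} and polar coordinates give
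\[
\log\int e^{|v|^2/2\vartheta}f_x(t,v)dv=\frac{e^{-2\kappa t}|x|^2}{2(\vartheta-\sigma_t^2)}+O(1+|x|),
\]
with an implied constant depending on $N,t,\vartheta$. Thus $\int e^{|v|^2/2\vartheta}f_t(v)dv$ is finite if $e^{2\kappa t}(\vartheta-\sigma_t^2)>\Theta(\mu)$, and infinite if the reverse strict inequality holds.\qed

\section{The estimates for all times}\label{se:all}

\subsection{Keeping the rotation close to the identity}
Let $\Xi_s=R_s-\Id$. For an orthogonal matrix $O$, replacing $B$ by $OBO^\top$ preserves its law and replaces $\Xi$ by $O\Xi O^\top$. We call a law or an event \emph{invariant} if all these maps preserve it. Under an invariant law, the mean of $\Xi_s$ commutes with the orthogonal group, so it is a multiple of $\Id$. Since $\|\Xi_s\|^2=-2\,\mathrm{Tr}\,\Xi_s$, under such a law
\begin{equation}\label{mean}
\E\,\Xi_s=-\frac1{2N}\E\bigl[\|\Xi_s\|^2\bigr]\Id .
\end{equation}

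The next lemma confines $\Xi$ at scale $(T/n)^{1/2}$. At only polynomial extra cost, it also makes finitely many averages of $\Xi$ much smaller than this confinement alone would.

\begin{lemma}\label{event}
There are $T_0\in(0,1]$ and $C$, depending only on $N$, with the following property. Let $T\le T_0$, $n\ge1$ and $0<\delta\le1/n$. Let $\varpi$ be a finite measure on $[0,T]$, and let $g_1,\dots,g_{N^4}$ be real functions with $\int_0^Tg_i^2\le1$. Then the invariant event $\T$ defined by
\begin{gather*}
\int_0^T\|\Xi_s\|^2\varpi(ds)\le C\frac Tn\varpi([0,T]),\qquad\|\Xi_T\|^2\le CT\delta,\\
\max_i\Bigl\|\int_0^T\Xi_sg_i(s)ds\Bigr\|^2\le CT^2\Bigl(\frac Tn+\delta\Bigr)
\end{gather*}
has probability at least $C^{-1}\delta^Ce^{-Cn}$.
\end{lemma}

\begin{proof}
Let $\ell=\frac T4(\frac Tn+\delta)$, so that $\ell\le T/2n$. Let $m=1+\lceil\log_2(1/\delta)\rceil$ and $T_1=T-\sum_{j=1}^m2^{-j}\ell$. We treat $[0,T_1]$ and $[T_1,T]$ in turn.

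\emph{A Gaussian change of measure.} Put
\[
L=\frac nT,\qquad F_0=T^{-1/2}B_{T_1},\qquad F_i=\frac1T\int_0^{T_1}B_sg_i(s)ds\quad(i\ge1).
\]
The entries of each $F_i$ have variance at most one. Define
\[
d\Q=\frac1{\mathcal Z}\exp\Bigl(-\frac{L^2}2\int_0^{T_1}|B_s|^2ds-\frac1{2\delta}\sum_{i\ge0}|F_i|^2\Bigr)d\P .
\]
Under $\Q$ the process $B$ is centered Gaussian, and its law is invariant. Each nonnegative quadratic term in the exponent decreases the covariance.

Consider the first term alone. For each entry of $B$, the Cameron--Martin formula gives the normalizing constant $(\cosh LT_1)^{-1/2}$ and the variance
\[
\frac{\sinh(Ls)\cosh(L(T_1-s))}{L\cosh LT_1}\le\frac1L\quad\text{at time }s .
\]
The second term involves a bounded number of centered Gaussian variables of variance at most one. Therefore
\begin{equation}\label{Qbounds}
\mathcal Z\ge c\,\delta^Ce^{-Cn},\qquad\E_\Q\|B_s\|^2\le C\frac Tn\quad(s\le T_1),\qquad\E_\Q\|F_i\|^2\le C\delta .
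\end{equation}

\emph{Comparison of $\Xi$ with $B$.} The covariance of $\Q$ is dominated by that of $\P$, and its density is bounded. So the Gaussian Poincar\'e inequality (see \cite{Bo}) bounds the $\Q$-variance of a Malliavin differentiable functional by the $\Q$-mean of the squared Cameron--Martin norm of its derivative. The derivative of $\Xi_s-B_s$ in a Cameron--Martin direction $k$ is
\[
\int_0^s\bigl(R_sR_r^\top\dot k_rR_r-\dot k_r\bigr)dr ,
\]
and the integrand has norm at most $(\|\Xi_s\|+2\|\Xi_r\|)\|\dot k_r\|$. Let $y(s)=\sup_{r\le s}\E_\Q\|\Xi_r\|^2$. Using \eqref{mean} for the mean, we obtain
\[
\E_\Q\|\Xi_s-B_s\|^2\le CTy(s)+Cy(s)^2,\qquad s\le T_1 .
\]
With \eqref{Qbounds}, this gives $y\le CT/n+CTy+Cy^2$. The function $y$ is continuous and $y(0)=0$. So, if $T_0$ is small enough,
\[
\E_\Q\|\Xi_s\|^2\le C\frac Tn,\qquad\E_\Q\|\Xi_s-B_s\|^2\le C\frac{T^2}n,\qquad s\le T_1 .
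\]
By \eqref{Qbounds} and the Cauchy--Schwarz inequality, it follows that
\[
\E_\Q\Bigl\|\int_0^{T_1}\Xi_sg_i(s)ds\Bigr\|^2\le CT^2\Bigl(\frac Tn+\delta\Bigr),\qquad\E_\Q\|\Xi_{T_1}\|^2\le C\ell .
\]
Consider the event that $\|\Xi_{T_1}\|^2\le C\ell$ and that the two integral conditions of $\T$ hold with the integrals restricted to $[0,T_1]$. By Markov's inequality, it has $\Q$-probability at least $1/2$ for large $C$. Since $d\Q/d\P\le1/\mathcal Z$, its $\P$-probability is at least $\mathcal Z/2$.

\emph{The last interval.} Starting from this event, apply Lemma \ref{tube} on $[T_1,T]$ with $\ell_j=2^{-j}\ell$. With conditional probability at least $C^{-m}\ge c\,\delta^C$, we have $\|\Xi_s\|^2\le C\ell$ on $[T_1,T]$ and $\|\Xi_T\|^2\le C2^{-m}\ell\le CT\delta$. This interval then contributes at most $C\ell\,\varpi([0,T])$ to the integral against $\varpi$. Its contribution to $\int\Xi_sg_i(s)ds$ has squared norm at most $C\ell^2$. So $\T$ holds, with a larger $C$.
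\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}
Let $t_0=t_0(N)\le T_0$ be small, to be fixed below. We first record the elementary inequalities
\begin{equation}\label{prefactor}
\frac1{2(1+\Delta)^2}\le\frac{1+|x_t||v|}{\jp v^2}\le1+\Delta .
\end{equation}
For $t\ge t_0$ we have $V(t,v)\asymp\jp v^{N-1}$, and the lower bound follows from Theorem \ref{positive}, \eqref{radial} and \eqref{prefactor}. So let $t\le t_0$. For a small $c_0=c_0(N)\le1/2$, set
\[
\delta=\frac{c_0}{1+\A},\qquad T=(1-\delta)t,\qquad n=1+\alpha\sqrt{t\A}.
\]
Then $\delta\le1/n$.

\subsubsection{First step: shifting the rotation}
Run a nearly optimal path in time $T$ instead of $t$. By \eqref{timereg}, its action is multiplied by at most $1+C\delta$. As in \eqref{control}, we obtain a deterministic $\Omega$, with $\dot\rho=\Omega\rho$ and $\rho_0=\Id$, such that
\begin{equation}\label{nearopt}
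\frac12\int_0^T|\Omega_s|^2ds+\frac12G^{-1}\xi\cdot\xi\le\A+C,\qquad G=G_T(\rho),\quad\xi=\rho_T^\top v-x_t .
\end{equation}
The product $R\rho$ solves the equation of $R$ with $B$ replaced by $B+\int R\Omega R^\top ds$. Let
\[
M=\int_0^T(R_s\Omega_sR_s^\top):dB_s,\qquad\tilde G=G_T(R\rho),
\]
and let $\Gamma$ be, given $B$, centered Gaussian with covariance $\tilde G$. By Girsanov's theorem, for every Borel set $\B$,
\begin{equation}\label{girsanov}
\P(Y_T\in\B)=\E\Bigl[e^{-M-\frac12\int_0^T|\Omega|^2}\,\mathbf 1\bigl\{R_T\bigl(v+\rho_T(\Gamma-\xi)\bigr)\in\B\bigr\}\Bigr].
\end{equation}
If $\T$ is an invariant event, $\E[M\mathbf 1_\T]$ is a continuous linear function of $\Omega$. It is unchanged when $\Omega$ is replaced by $O^\top\Omega O$. The average of $O^\top\Omega_sO$ over the orthogonal group is zero. Hence
\begin{equation}\label{Mzero}
\E[M\mid\T]=0 .
\end{equation}

\subsubsection{Second step: stability of the covariance}
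Let $H_s=e^{-2\kappa(t-s)}(\Lambda_s-\Lambda^1_s\Id)$. It vanishes on $e_1$, and $0\le H_s\le2\alpha^2A_s$. Since $A_s-H_s$ is a multiple of the identity,
\[
R_s^\top A_sR_s=A_s+H_s\Xi_s+\Xi_s^\top H_s+\Xi_s^\top H_s\Xi_s .
\]
Dropping the last term, which is nonnegative, gives $\tilde G\ge G^{1/2}(\Id+D)G^{1/2}$, where
\[
D=\int_0^TG^{-1/2}\rho_s^\top(H_s\Xi_s+\Xi_s^\top H_s)\rho_sG^{-1/2}ds .
\]
Each entry of $D$ is a sum of entries of the matrices $\int_0^T\Xi_sg(s)ds$, where $g$ is one of the $N^4$ functions $(G^{-1/2}\rho_s^\top H_s)_{ik}(\rho_sG^{-1/2})_{lj}$. We have $G\ge ct^2\Id$ and $H_s^2\le2\alpha^2A_s$, so
\[
\int_0^Tg^2\le\frac{C\alpha^2}{t^2}\int_0^T\|A_s^{1/2}\rho_sG^{-1/2}\|^2ds=\frac{CN\alpha^2}{t^2}.
\]
Let $p_s=\rho_sG^{-1}\xi$. Then $\int_0^TA_sp_s\cdot p_s\,ds=G^{-1}\xi\cdot\xi\le C(1+\A)$. Apply Lemma \ref{event} to the normalized functions $g$ and to the measure
\[
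\varpi(ds)=\bigl(A_sp_s\cdot p_s+(1+\A)/t\bigr)ds .
\]
On the resulting event $\T$,
\begin{equation}\label{onT}
\begin{gathered}
\int_0^T\|\Xi_s\|^2A_sp_s\cdot p_s\,ds\le C\frac tn(1+\A),\qquad\int_0^T\|\Xi_s\|^2ds\le Ct^2,\\
\|D\|^2\le C\alpha^2\Bigl(\frac tn+\delta\Bigr).
\end{gathered}
\end{equation}
We fix $t_0$ and $c_0$ so small that $\|D\|\le1/2$ on $\T$. Then $(\Id+D)^{-1}\le\Id-D+2D^2$, and therefore
\[
\tilde G^{-1}\xi\cdot\xi\le\bigl(1+2\|D\|^2\bigr)G^{-1}\xi\cdot\xi-2\int_0^TH_sp_s\cdot\Xi_sp_s\,ds .
\]
Take the mean under the invariant law $\P(\cdot\mid\T)$. By \eqref{mean}, the last term has mean
\[
\frac1N\int_0^T\E\bigl[\|\Xi_s\|^2\bigm|\T\bigr]H_sp_s\cdot p_s\,ds .
\]
By \eqref{onT} and the inequality $\alpha^2t\A/n\le n$, we conclude that
\begin{equation}\label{meanG}
\E\bigl[\tilde G^{-1}\xi\cdot\xi\bigm|\T\bigr]\le G^{-1}\xi\cdot\xi+Cn .
\end{equation}

\subsubsection{Third step: reaching a small ball}
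Let $e=e_1$ if $|v|\le2$, and $e=\hat v$ otherwise. In both cases $|e'|\le Ch(v)$. Define
\[
\mathcal E=\bigl\{\zeta:\ |\zeta|\le\sqrt{\delta t},\ \ |\zeta\cdot e|\le\sqrt{\delta t}\,\theta_v\bigr\}.
\]
For $\zeta\in\mathcal E$ and $c_0$ small, $v+\zeta=\chi_v(w)$ with $|w_1|\le C\sqrt{\delta t}\,\theta_v$ and $|w'|\le C\sqrt{\delta t}$. For $|v|>2$, this uses $||v+\zeta|-|v||\le|\zeta\cdot e|+|\zeta|^2$ and $t\le\theta_v^2$. By Lemma \ref{geometry}(i) and (iii), on $\T$ we have
\[
R_T(v+\mathcal E)\subset\B:=\B_\eta(v,C\sqrt{\delta t}).
\]

Given $B$, the vector $\rho_T\Gamma$ has covariance at most $t\,\Id$. By \eqref{nearopt}, $\|\rho_s\rho_T^\top-\Id\|^2\le Ct(1+\A)$. So, on $\T$, the conditional variance of $\rho_T\Gamma\cdot e$ is
\begin{align*}
\int_0^T|A_s^{1/2}R_s\rho_s\rho_T^\top e|^2ds&\le C\int_0^T\bigl(\eta+|e'|^2+\|\Xi_s\|^2+t(1+\A)\bigr)ds\\
&\le Ct\,\theta_v^2(1+\A).
\end{align*}
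By Chebyshev's inequality, $\rho_T\Gamma\in(C/\delta)\mathcal E$ with conditional probability at least $1/2$. A centered Gaussian density decreases along rays, so $\P(\rho_T\Gamma\in\mathcal E\mid B)\ge c\,\delta^N$. Since $\mathcal E$ is symmetric, a translation and Jensen's inequality give, on $\T$,
\begin{equation}\label{shift}
\P\bigl(\rho_T(\Gamma-\xi)\in\mathcal E\bigm|B\bigr)\ge c\,\delta^N\exp\bigl(-\tfrac12\tilde G^{-1}\xi\cdot\xi\bigr).
\end{equation}

\subsubsection{Final step}
Restrict \eqref{girsanov} to $\T$, insert \eqref{shift}, and apply Jensen's inequality under $\P(\cdot\mid\T)$. By \eqref{nearopt}, \eqref{Mzero}, \eqref{meanG} and Lemma \ref{event},
\[
\P(Y_T\in\B)\ge c\,\delta^N\P(\T)e^{-\A-Cn}\ge c\,\delta^Ce^{-\A-Cn}.
\]
Lemma \ref{harnack} gives $u(T,z)\le Cu(t,v)$ for $z\in\B$, and Lemma \ref{geometry}(iii) gives $|\B|\le CV(t,v)$. Hence
\[
f_x(t,v)\ge\frac{c\,\delta^Ce^{-\A-Cn}}{V(t,v)} .
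\]
Finally, \eqref{Ad} and Lemma \ref{geometry}(i) give $t\A\le C(1+\Delta)^2$. So $n\le C(1+\alpha\Delta)$, which proves the lower bound.\qed

\subsection{Proof of the upper bound in Theorem \ref{main}}

\subsubsection{First step: a rough bound in small time}
Let $t\le1$. We claim that
\begin{equation}\label{tail}
\P\bigl(d_\eta(Y_{2t},x_t)>r\bigr)\le Ce^{-cr^2/t},\qquad r>0 .
\end{equation}
The functions $\jp z$ and $z/\jp z$ have bounded Hessians and bounded spherical Laplacians. So $\Phi(Y_s)$ and $\Psi(Y_s)$ have bounded drifts on $[0,2t]$. We may assume that $r\ge C\sqrt t$. The drifts then contribute at most $r/2$ and $r\sqrt\eta/2$, respectively.

By \eqref{compare}, \eqref{gradients} and Bernstein's inequality, $\Phi(Y_s)$ stays within $r$ of $\Phi(x_t)$ outside an event of probability $Ce^{-cr^2/t}$. When it does, the brackets of $\Psi(Y)$ are at most $Ct(\theta_{x_t}+1\wedge r)^2$. By Bernstein's inequality again, $(*)_r$ holds for $y=Y_{2t}$ and $z=x_t$, outside an event of probability $Ce^{-cr^2/t}$. Lemma \ref{geometry}(ii) now gives \eqref{tail}.

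By Lemma \ref{harnack}, $u(t,v)$ is at most $C$ times the average of $u(2t,\cdot)$ over $\B_\eta(v,\sqrt t)$. So \eqref{tail} and \eqref{Ad} give
\[
f_x(t,v)\le CV(t,v)^{-1}e^{-3\beta\A}
\]
for some $\beta=\beta(N)\in(0,1/2]$. Using \eqref{Vratio} and $\int f_x(t,v)dv=1$, we deduce that, for every $s\le1$,
\begin{equation}\label{L2start}
\int f_x(s,v)^2e^{2\beta\A(s,x,v)}dv\le\frac C{V(s,x_s)} .
\end{equation}

\subsubsection{Second step: the integral maximum principle}
Now let $t>0$ be arbitrary. Put $\delta=c_0/(1+\A)$, with $c_0$ small, and $s_0=\delta\tau$. For $s\ge s_0$, define
\[
\psi(s,z)=\inf\Bigl\{\beta\int_0^{s_0}\mathcal L_r(\gamma)dr+\int_{s_0}^s\mathcal L_r(\gamma)dr:\ \gamma_0=x_t,\ \gamma_s=z\Bigr\}.
\]
This function is nonincreasing in $s$. It tends to infinity with $|z|$, locally uniformly in $s$. It is also locally Lipschitz for $s>s_0$. Indeed, nearly optimal paths stay in a compact set and have bounded energy on $[s_0,s]$, where one may add an affine function to them or change time affinely.

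Extending a path by a short segment of velocity $b_s\nabla\psi$ shows that
\[
\partial_s\psi+\tfrac12b_s\nabla\psi\cdot\nabla\psi\le0\quad\text{almost everywhere.}
\]
The same holds for $\psi_j=\psi\wedge j$, which is constant for large $|z|$. Integrating by parts and completing the square,
\begin{align*}
\frac d{ds}\int u^2e^{2\psi_j}&=\int e^{2\psi_j}\bigl(2u^2\partial_s\psi_j-b_s\nabla u\cdot\nabla u-2u\,b_s\nabla u\cdot\nabla\psi_j\bigr)\\
&\le\int u^2e^{2\psi_j}\bigl(2\partial_s\psi_j+b_s\nabla\psi_j\cdot\nabla\psi_j\bigr)\le0 .
\end{align*}
Since $u$ is continuous in $L^2$ and $\psi(s,\cdot)\le\psi(s_0,\cdot)$, we can integrate this from $s_0$, and then let $j\to\infty$.

At time $s_0$, with $\bar z=e^{\kappa(t-s_0)}z$, we have
\[
u(s_0,z)=e^{N\kappa(t-s_0)}f_x(s_0,\bar z),\qquad\psi(s_0,z)=\beta\A(s_0,x,\bar z).
\]
Also $V(s_0,x_{s_0})\ge\delta^{(N+1)/2}V(t,x_t)$, because $\jp\cdot$ and $h$ are nondecreasing along rays. So \eqref{L2start} gives
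\begin{equation}\label{L2end}
\int u(t+s_0,z)^2e^{2\psi(t+s_0,z)}dz\le\frac{Ce^{N\kappa t}\delta^{-(N+1)/2}}{V(t,x_t)} .
\end{equation}

\subsubsection{Third step: comparison of $\psi$ with the action}
We show that
\begin{equation}\label{psiA}
\psi(t+s_0,z)\ge\A-C\quad\text{for }z\in\B:=\B_\eta(v,\sqrt{s_0}).
\end{equation}
Take a nearly optimal path for $\psi(t+s_0,z)$. Extend it from $z$ to $v$ during $[t+s_0,t+2s_0]$. By \eqref{compare}, this costs at most $C$. Call the resulting path $\gamma$.

Let $\varphi:[0,t+2s_0]\to[0,t]$ be the increasing bijection with slope $1/\beta$ on $[0,s_0]$ and constant slope afterwards. The second slope is at least $1-C\delta$. Moreover, $\varphi(s)\ge(1-2\delta)s$ by concavity, and $|\varphi(s)-s|\le C\delta$. So \eqref{timereg} gives $b_{\varphi(s)}\ge(1-C\delta)b_s$. Using $\gamma\circ\varphi^{-1}$ as a competitor for $\A$, we get
\[
\A\le(1+C\delta)\int_0^{t+2s_0}\frac{\mathcal L_s(\gamma)}{\varphi'(s)}ds\le(1+C\delta)\bigl(\psi(t+s_0,z)+C\bigr).
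\]
Since $\delta\A\le1$, this proves \eqref{psiA}.

\subsubsection{Conclusion}
By Lemma \ref{harnack}, $u(t,v)\le Cu(t+s_0,z)$ for $z\in\B$. Square this and average over $\B$, which has volume of order $\delta^{N/2}V(t,v)$. By \eqref{L2end}, \eqref{psiA} and \eqref{Vratio},
\[
f_x(t,v)\le Ce^{N\kappa t/2}(1+\A)^C\frac{e^{-\A}}{V(t,v)} .
\]
This is the required bound if $t\le1$ or if $e^{2\kappa t}\le1+\A$. In the remaining case, \eqref{radial} gives $e^{-2\kappa t}\Delta^2\le2$, and hence $\A\le\Delta^2/2\sigma_t^2+C$. The bound then follows from Theorem \ref{positive} with $t_0=1$ and from \eqref{prefactor}.\qed

\subsection{Proof of Proposition \ref{optimal}}
Here $\Delta=r$. Taking $\Omega=0$ in \eqref{control} and using \eqref{radial}, we get $\A=r^2/2\sigma_t^2$. For $t\ge1$, the claim follows from Theorem \ref{positive}. For $r\le1$, it follows from Theorem \ref{main}.

Let $t\le1\le r$. Then $G_t(R)\ge ct^2\Id$ and $\sigma_t^2\le t$. Put $\omega_s=R_sR_t^\top e_N$, which is a spherical Brownian motion when run backward from time $t$. By \eqref{mixture}, \eqref{defS}, \eqref{Ginv} and Lemma \ref{smallball},
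\[
f_0(t,v)\le Ct^{-N}e^{-\A}\,\E\exp\Bigl(-\frac{c\,\alpha^2r^2}{t^2}\int_0^t(\omega_s\cdot e_1)^2ds\Bigr)\le Ct^{-N}e^{-\A-c\alpha r}.
\]
Since $\A\ge r^2/2t$ and $r\ge1$, we have $t^{-N}V(t,v)\le C(1+\A)^C$. This completes the proof.\qed

\end{document}
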